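\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Ample canonical heights and ruled divisors]
{Ample canonical heights for automorphisms with a ruled divisor of maximal growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\newcommand{\Qb}{\overline{\mathbb Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{notation}{Notation and Conventions}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
Let $f$ be an automorphism of positive entropy on a smooth projective variety
over $\Qb$ of any dimension. Suppose that some elementary divisorial contraction
contracts curves of maximal growth under $f$. We prove that the points of bounded
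degree and small arithmetic degree are not Zariski dense. In particular, the
Kawaguchi--Silverman conjecture holds for $f$. The contraction is never
equivariant, and the proof constructs a factor of $f$ from its orbit.
If $\lambda_2(f)<\lambda_1(f)^2$, one Mori extremal ray of maximal growth forces
$f$ to dominate a surface automorphism with the same dynamical degree, and
Shibata's conjecture on ample canonical heights holds for $f$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

The canonical height of Call and Silverman \cite{CS93} for a polarized
endomorphism vanishes at only finitely many points over a number field.
Shibata \cite{Shi19} proposed a substitute for an arbitrary surjective
endomorphism $f$ of a smooth projective variety $X$ over $\Qb$. Let $h_X\geq1$ be
an ample height and $\delta_f$ the first dynamical degree. Let $l_f\geq0$ be the
least integer such that $h_X(f^n(x))=O(n^{l_f}\delta_f^n)$ for each point $x$.
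The \emph{lower ample canonical height} is
$$\underline h_f(x)=\liminf_{n\to\infty}\frac{h_X(f^n(x))}{n^{l_f}\delta_f^n}.$$

\begin{conj}[{\cite[Conjecture 1.3]{Shi19}}]\label{conj_shi}
If $\delta_f>1$ and $K$ is a number field, then the zeros of $\underline h_f$ in
$X(K)$ lie in a proper $f$-invariant closed subset.
\end{conj}

Matsuzawa, Meng, Shibata and Zhang gave a version for the arithmetic degree
$\alpha_f(x)=\lim_n h_X(f^n(x))^{1/n}$.

\begin{conj}[{\cite[Conjecture 1.4]{MMSZ}}]\label{conj_sand}
A set of points of bounded degree satisfying $\alpha_f(x)<\delta_f$ is not
Zariski dense.
\end{conj}

Each of these implies the Kawaguchi--Silverman conjecture \cite{KS16} for $f$,
which says that $\alpha_f(x)=\delta_f$ when the orbit of $x$ is Zariski dense.

A standard approach is to contract an extremal ray and descend $f$. For
automorphisms this can fail at the first step, because the ray may have an
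infinite orbit.

\begin{ex}\label{ex1}
Let $S$ be a rational surface with an automorphism $g$ of positive entropy. Let
$h$ be an automorphism of a smooth projective variety $T$ with
$\delta_h<\delta_g$, and set $X=S\times T$ and $f=g\times h$. If $C\subset S$ is
a non-periodic $(-1)$-curve, then no iterate of $f$ descends along the
contraction of $C\times T$. The conjectures hold for $f$ because of the
projection to $S$. This projection can be recovered from the linear
equivalences among the divisors $f^n(C\times T)$.
\end{ex}

We show that a useful factor can be recovered in this way on an arbitrary $X$.
By the Perron--Frobenius theorem, there is a nonzero nef class $D$ with
$f^*D=\delta_fD$. We call any such class a \emph{nef eigenclass}. If a curve $C$
has $(D\cdot C)>0$, then the degree of $f^n(C)$ grows at the maximal exponential
rate $\delta_f$.

\begin{defn}\label{defn_ruled}
A prime divisor $E\subset X$ is \emph{$D$-ruled} if there are surjective
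morphisms of projective varieties $\iota\colon W\to E$ and $\psi\colon W\to Z$,
with $\dim Z<\dim W=\dim E$, such that $\iota^*D$ is $\psi$-ample and
$$\iota^*N^1(X)\subset\mathbb R\,\iota^*D+\psi^*N^1(Z).$$
\end{defn}

The exceptional divisor of a divisorial contraction $X\to X'$ with
$\rho(X)-\rho(X')=1$ is $D$-ruled if $D$ is positive on the contracted curves.
So is any divisor which is the generically finite image of a projective bundle
on whose fibres $D$ is ample. Our main result is the following.

\begin{thm}\label{thm_main}
Let $f$ be an automorphism of a smooth projective variety $X$ with $\delta_f>1$,
and let $D$ be a nef eigenclass of $f$. Assume one of the following.
\begin{itemize}
\item {\rm (Theorem \ref{thm_ruled})} $X$ contains a $D$-ruled divisor.
\item {\rm (Theorem \ref{thm_simple})} $\lambda_2(f)<\lambda_1(f)^2$, and $D$ is
positive on some $K_X$-negative extremal ray.
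\item {\rm (Corollary \ref{cor_four})} $\dim X=4$, and some $K_X$-negative
extremal ray is positive against both $D$ and a nef eigenclass of $f^{-1}$.
\end{itemize}
Then Conjecture \ref{conj_sand} and the Kawaguchi--Silverman conjecture hold for
$f$. Conjecture \ref{conj_shi} holds if $l_f=0$, and this is automatic in the
second case.
\end{thm}

The first case imposes no condition on the dimension, the canonical class or the
other dynamical degrees. In the second case we also prove that $f$ is
semiconjugate to a surface automorphism with the same first dynamical degree.

Here is the idea. We multiply the top nonzero power of $D$ by a positive class
recording all the contracting directions of $f$, and obtain a nonzero
eigenclass $\Pi$. A binomial expansion on $W$ shows that $\Pi\cdot E=0$. The
rational functions whose poles are orthogonal to $\Pi$ then form a non-trivial
invariant field. The Hodge index theorem shows that each Lyapunov multiplier of
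the corresponding factor is either $\delta_f$ or less than $1$. On such a factor
the Northcott theorem applies.

\begin{rem}\label{rem_limits}
We do not settle the conjectures for all automorphisms. Our results give no
general conclusion when $K_X$ is nef, or when $D$ is trivial on every
$K_X$-negative extremal ray. Small contractions are treated only in
Corollary \ref{cor_four}.
\end{rem}

Conjecture \ref{conj_shi} was proved in \cite{Shi19} for surfaces and abelian
varieties, among other cases. Conjecture \ref{conj_sand} is also known for Mori
dream spaces and hyperk\"ahler varieties \cite{MMSZ}; for the latter see also
Lesieutre--Satriano \cite{LS}. Song, Xie and Yang \cite{SXY} proved that the
arithmetic degree of a dense orbit is a Lyapunov multiplier. This gives the
Kawaguchi--Silverman conjecture when no multiplier lies in $[1,\delta_f)$; see
also Matsuzawa--Wang \cite{MW}. In Theorem \ref{thm_ruled}, $f$ may have any
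number of multipliers in that interval.

The closest geometric work is that of Lesieutre \cite{Les18}. He showed that a
positive entropy automorphism of a smooth threefold is imprimitive if it has a
Mori contraction with non-periodic exceptional divisor. Section \ref{sec6}
takes from him the idea of restricting a class of square zero to that divisor.
Lesieutre and Litt \cite{LL} studied blow-ups with centres of small dimension.
Our flags are the quasi-nef sequences of Zhang \cite{Zha09}, and we use the
Hodge index theorem in the manner of Dinh--Sibony \cite{DS04} and Hu--Xiao
\cite{HX}. Building a factor from the orbit of a divisor is related to the
dynamical Iitaka fibration of Meng--Zhang \cite{MZ}.

Section \ref{sec2} collects facts on intersection numbers, and Section
\ref{sec3} constructs flags and factors. Section \ref{sec4} contains the height
argument. Ruled divisors are treated in Section \ref{sec5}, eigenclasses of
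square zero in Section \ref{sec6}, and applications in Section \ref{sec7}.

\begin{notation}
\begin{itemize}
\item[]
\item Varieties are defined over $\Qb$. Degrees of points are taken over a fixed
number field of definition. We write $d=\dim X$, and $H$ is an ample class.

\item $N^i(X)$ is the real vector space of codimension $i$ cycles modulo
numerical equivalence. It is zero for $i>d$. We write $\Omega\approx\Omega'$ if
the two classes have the same intersection number with every product of divisor
classes.

\item For an automorphism $f$, the $i$-th dynamical degree is
$$\lambda_i(f)=\lim_{n\to\infty}((f^{n*}H)^i\cdot H^{d-i})^{1/n}.$$
It is a birational invariant and equals the spectral radius of $f^*$ on $N^i(X)$
(see \cite{Dan20}). We have $\delta_f=\lambda_1(f)$ and
$\lambda_i(f^{-1})=\lambda_{d-i}(f)$.

\item The (\emph{Lyapunov}) \emph{multipliers} of $f$ are
$\mu_i(f)=\lambda_i(f)/\lambda_{i-1}(f)$ for $1\leq i\leq d$. They form a
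non-increasing sequence with product $1$.

\item A \emph{factor} of $(X,f)$ is a smooth projective variety $Y$ of positive
dimension, with an automorphism $g$ and a dominant rational map
$\pi\colon X\dashrightarrow Y$ such that $\pi\circ f=g\circ\pi$. Then
$\delta_g\leq\delta_f$.

\item We set
$$S_f=\{x\in X(\Qb)\mid\liminf_{n\to\infty}\delta_f^{-n}h_X(f^n(x))=0\}.$$
We say that $f$ has \emph{property} (N) if, for each $m$, the points of $S_f$ of
degree at most $m$ lie in a proper $f$-invariant closed subset. Property (N)
implies Conjecture \ref{conj_sand}. It implies Conjecture \ref{conj_shi} when
$l_f=0$.
\end{itemize}
\end{notation}

\section{Basic results on intersection numbers}\label{sec2}

Let $X$ be a smooth projective variety.

\begin{defn}
A class in $N^i(X)$ is \emph{positive} if it is a limit of products of $i$ nef
divisor classes. For a positive class $\Omega$, a class $u\in N^1(X)$ is
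\emph{nef on $\Omega$} if $\Omega u$ lies in the closure of
$\Omega\cdot\Nef(X)$.
\end{defn}

Positive classes may be zero. They are closed under products and pullbacks. If
$u$ is nef on $\Omega$, then $\Omega u$ is positive, and $u$ is nef on every
positive class of the form $\Omega\Omega'$. In particular, $\Omega u^m$ is
positive for all $m\geq0$.

A positive class is pseudo-effective, and so is its product with an effective
cycle. A pseudo-effective class of $H$-degree zero is zero \cite{FL17}. Hence a
positive class $\Omega\in N^i(X)$ vanishes if $(\Omega\cdot B^{d-i})=0$ for one
nef and big class $B$. Indeed, after scaling, $B-H$ is effective, so
$B^{d-i}-H^{d-i}$ is pseudo-effective.

We use Siu's inequality \cite[Theorem 2.2.15]{Laz04} in the following form. If
$L$ and $H$ are ample classes on a variety of dimension $r$, then
\begin{equation}\label{siu}
L-\frac{(L^r)}{r(L^{r-1}\cdot H)}H\quad\text{is pseudo-effective.}
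\end{equation}
We also use the Perron--Frobenius theorem for cones: a linear map preserving a
closed convex cone, which spans the space and contains no line, has an
eigenvector in that cone whose eigenvalue is the spectral radius.

\begin{lem}\label{lem_hodge}
Let $\Xi$ be positive and let $u,v$ be nef on $\Xi$. If $\Xi u\neq0$,
$\Xi v\neq0$ and $\Xi uv=0$, then $\Xi u\approx c\,\Xi v$ for some $c>0$.
\end{lem}

\begin{proof}
This is clear if $\Xi u\in N^d(X)$. Otherwise, take ample classes
$h_0,\dots,h_m$, where $\Xi\in N^{d-m-2}(X)$, and set
$$Q(x,y)=(\Xi\cdot x\cdot y\cdot h_1\cdots h_m).$$
By the Hodge index theorem and passage to the limit, $Q$ has at most one
positive eigenvalue. Since $Q(h_0,h_0)>0$, it is negative semi-definite on
$h_0^\perp$.

Put $c=Q(u,h_0)/Q(v,h_0)>0$ and $w=u-cv$. Then $w\in h_0^\perp$ and
$Q(w,w)=Q(u,u)+c^2Q(v,v)\geq0$. So $w$ lies in the radical of $Q$. Thus the ratio
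$$(\Xi u\cdot h_0\cdots h_m)/(\Xi v\cdot h_0\cdots h_m)$$
does not depend on $h_0$. By symmetry it is constant, and multilinearity
finishes the proof.
\end{proof}

\begin{lem}\label{lem_drop}
Let $\Omega$ be positive, let $D,M$ be nef, and let $j\geq1$. If
$\Omega D\neq0$ and $\Omega M^j\neq0$, then $\Omega DM^{j-1}\neq0$.
\end{lem}

\begin{proof}
Let $t$ be maximal with $\Omega DM^t\neq0$, and suppose $t\leq j-2$. Lemma
\ref{lem_hodge} with $\Xi=\Omega M^t$ gives $\Xi D\approx c\,\Xi M$. Multiplying
by $M$ gives $\Omega M^{t+2}=0$, a contradiction.
\end{proof}

The next lemma lets us exchange powers of $D$ for powers of $M$.

\begin{lem}\label{lem_exchange}
Let $\Omega$ be positive and let $D,M$ be nef. Assume that
$$\Omega D^a\neq0,\qquad D^{a+1}=0,\qquad\Omega D^aM=0.$$
Let $p$ be maximal with $\Omega M^p\neq0$. Then $p\leq a$ and
$\Omega M^pD^{a-p}\approx c\,\Omega D^a$ for some $c>0$.
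\end{lem}

\begin{proof}
Let $i$ be maximal with $\Omega M^pD^i\neq0$, and set
$T_j=\Omega M^{p-j}D^{i+j}$ for $0\leq j\leq p$. Then $T_0\neq0$ and $T_0D=0$.
We show by induction that $T_j\approx c_jT_0$ with $c_j>0$.

Assume this for some $j<p$. Then $T_j\neq0$ and $T_jD=0$. Since
$\Omega D^aM=0$, we have $i+j<a$, and so $\Omega D^{i+j+1}\neq0$. Lemma
\ref{lem_drop}, applied to $\Omega D^{i+j}$, gives $T_{j+1}\neq0$. Now Lemma
\ref{lem_hodge} with $\Xi=\Omega M^{p-j-1}D^{i+j}$ gives
$T_{j+1}\approx c\,T_j$ with $c>0$.

Finally, $T_p=\Omega D^{i+p}$ is nonzero and $T_pD=0$. Hence $i+p=a$.
\end{proof}

\section{Flags and factors}\label{sec3}

Let $f$ be an automorphism of a smooth projective variety $X$.

\begin{defn}
A \emph{flag} for $f$ with \emph{ratios} $\theta_1,\dots,\theta_r$ is a sequence
of nonzero classes $\Omega_0=1$, $\Omega_i=u_1\cdots u_i$ $(1\leq i\leq r)$, such
that $u_i$ is nef on $\Omega_{i-1}$ and
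$f^*\Omega_i=\theta_1\cdots\theta_i\,\Omega_i$.
\end{defn}

\begin{lem}\label{lem_flag}
There is a flag for $f$ with ratios $\mu_1(f),\dots,\mu_d(f)$, such that
$u_{i+1}=u_i$ whenever $\Omega_iu_i\neq0$. In that case $\mu_{i+1}(f)=\mu_i(f)$.
\end{lem}

\begin{proof}
Suppose that $\Omega_0,\dots,\Omega_i$ have been constructed, with $i<d$.

First assume $i\geq1$ and $\Omega_iu_i\neq0$. We have
$\Omega_{i-1}f^*u_i=\mu_i\Omega_{i-1}u_i$, so $\Omega_iu_i$ is an eigenvector
with eigenvalue $\lambda_i\mu_i$. This number is at most the spectral radius
$\lambda_{i+1}$. Hence $\mu_{i+1}=\mu_i$, and we take $u_{i+1}=u_i$.

In the remaining cases, apply the Perron--Frobenius theorem to the closure of
$\Omega_i\cdot\Nef(X)$ in $\Omega_i\cdot N^1(X)$. We obtain an eigenvector
$\Omega_{i+1}=\Omega_iu_{i+1}$ whose eigenvalue $\rho\leq\lambda_{i+1}$ is the
spectral radius on this space. Put $L=f^{n*}H$. Apply \eqref{siu} on a general
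complete intersection of dimension $i+1$, and intersect with $\Omega_i$. This
gives
$$(\Omega_i\cdot L\cdot H^{d-i-1})\geq
\frac{(L^{i+1}\cdot H^{d-i-1})}{(i+1)(L^i\cdot H^{d-i})}\,
(\Omega_i\cdot H^{d-i}).$$
Since $f^{n*}(\Omega_iH)=\lambda_i^n\Omega_iL$, taking $n$-th roots gives
$\rho\geq\lambda_i\mu_{i+1}=\lambda_{i+1}$.
\end{proof}

\begin{lem}\label{lem_product}
Let $(\Omega_i)$ and $(\Theta_j)$ be flags for $f$ with no ratio in common. Then
$\Omega_i\Theta_j\neq0$ for all $i,j$.
\end{lem}

\begin{proof}
Take a vanishing product with $i+j$ minimal. Then $i,j\geq1$. Lemma
\ref{lem_hodge} with $\Xi=\Omega_{i-1}\Theta_{j-1}$ gives
$\Omega_i\Theta_{j-1}\approx c\,\Omega_{i-1}\Theta_j$. Both sides have positive
degree. Applying $f^*$ shows that the $i$-th ratio of the first flag equals the
$j$-th ratio of the second, a contradiction.
\end{proof}

Call a set $\mathcal N$ of prime divisors \emph{saturated} if every effective
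divisor linearly equivalent to an effective divisor supported in $\mathcal N$ is
itself supported in $\mathcal N$.

\begin{lem}\label{lem_factor}
Let $\mathcal N$ be a saturated set with $f(\mathcal N)=\mathcal N$, containing a
non-periodic divisor $E$. Then there are a factor $(Y,g)$, a smooth projective
variety $\widetilde X$ with an automorphism, and equivariant morphisms
$$\beta\colon\widetilde X\to X,\qquad\pi\colon\widetilde X\to Y,$$
where $\beta$ is birational and $\pi$ is surjective with irreducible general
fibre, such that:
\begin{itemize}
\item[(i)] for a general member $H_Y$ of a very ample linear system on $Y$, the
divisor $\beta_*\pi^*H_Y$ is supported in $\mathcal N$;
\item[(ii)] the strict transform of $f^n(E)$ does not dominate $Y$ for any $n$.
\end{itemize}
\end{lem}

\begin{proof}
Let $k\subset\Qb(X)$ be the ring of functions whose poles lie in $\mathcal N$.
It is a field because $\mathcal N$ is saturated, and $f^*k=k$. It is
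algebraically closed in $\Qb(X)$, since the poles of a root of a monic
polynomial are among the poles of its coefficients.

Choose a number field $K$ over which $X$, $f$ and $E$ are defined. The group
$\Pic(X_K)$ is finitely generated, by the theorems of Mordell--Weil and
N\'eron--Severi. So some non-trivial combination of the divisors $f^n(E)$ is the
divisor of a function $\varphi$. This function is non-constant and lies in $k$.

Choose a model $Y_1$ of $k$. The closures of the general fibres of
$X\dashrightarrow Y_1$ define a birational map from $Y_1$ to a projective
subvariety $Y_0$ of the Hilbert scheme of $X$. The automorphism of the Hilbert
scheme induced by $f$ preserves $Y_0$. Let $Y$ be an equivariant resolution of
$Y_0$, and $\widetilde X$ an equivariant resolution of the graph of
$X\dashrightarrow Y$.

The divisor in (i) is the polar divisor of a ratio of two general sections, and
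this ratio lies in $k$. Each $f^n(E)$ is a zero or pole of some
$\varphi\circ f^m\in k$, which gives (ii).
\end{proof}

\section{Automorphisms with a single non-contracting multiplier}\label{sec4}

For dense orbits, the equality $\alpha_g=\delta_g$ in the following situation is
known \cite{MW}, \cite{SXY}. We need a statement for all points of bounded
degree.

\begin{thm}\label{thm_height}
Let $g$ be an automorphism of a smooth projective variety $Y$ with
$\delta=\delta_g>1$. Assume that each multiplier of $g$ is equal to $\delta$ or
less than $1$. Then $g$ has property {\rm (N)}.
\end{thm}

For a finite-dimensional real vector space $V$ on which $g^*$ acts, let $V_+$
and $V_-$ be the real subspaces given by the generalized eigenspaces for the
eigenvalues of modulus $\delta$ and of modulus less than $1$, respectively. The
next lemma follows from results of Xie (see \cite[Section 2]{SXY}). We include a
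proof.

\begin{lem}\label{lem_big}
Under the assumptions of Theorem \ref{thm_height}, the space
$N^1(Y)_+\oplus N^1(Y)_-$ contains a big class.
\end{lem}

\begin{proof}
Suppose not. By separation, there is a nonzero linear form on $N^1(Y)$ which
vanishes on this subspace and is non-negative on pseudo-effective classes. Such
forms, together with $0$, make up an invariant closed convex cone containing no
line. Take an eigenvector $\gamma$ in it. Its eigenvalue $\mu$ satisfies
$1\leq\mu<\delta$. For an ample class $H$ on $Y$ we have $\gamma(H)>0$, and
$\gamma(g^{n*}H)=\mu^n\gamma(H)$ for all $n\in\mathbb Z$.

Put $y=\dim Y$ and $L_n=\mu^{-n}g^{n*}H+\mu^ng^{-n*}H$. Then
$\gamma(L_n)=2\gamma(H)$, so \eqref{siu} gives
\begin{equation}\label{eq_big}
(L_n^y)\leq2y\,(L_n^{y-1}\cdot H).
\end{equation}
Let $p$ be the number of multipliers equal to $\delta$. The sequence
$x_i=\lambda_i(g)\mu^{-i}$ has a strict maximum at $i=p$. Keeping one term of the
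binomial expansion, we get
$$(L_n^y)\geq\mu^{n(y-2p)}((g^{2n*}H)^p\cdot H^{y-p})=(\mu^yx_p^2+o(1))^n.$$
On the other hand, the classes $g^{n*}H^i$ and $g^{-n*}H^{y-1-i}$ have norms at
most $(\lambda_i(g)+o(1))^n$ and $(\lambda_{i+1}(g)+o(1))^n$. Hence
$$(L_n^{y-1}\cdot H)\leq\bigl(\mu^y\max_ix_ix_{i+1}+o(1)\bigr)^n.$$
Since $\max_ix_ix_{i+1}<x_p^2$, this contradicts \eqref{eq_big}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_height}]
Choose a number field $K$ of definition such that
$P=\Pic(Y_K)\otimes\mathbb R$ maps onto $N^1(Y)$. The space $P$ has finite
dimension, and $P_\pm$ maps onto $N^1(Y)_\pm$. By Lemma \ref{lem_big}, there is a
big element $L\in P_+\oplus P_-$.

Heights for bases of $P_\pm$ define maps
$\mathbf h_\pm\colon Y(\Qb)\to P_\pm^\vee$. If $A_\pm$ is the transpose of $g^*$
on $P_\pm$, then
$$\mathbf h_\pm\circ g=A_\pm\mathbf h_\pm+O(1),\qquad\mathbf h_\pm=O(h_Y).$$
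The series $\sum_n\|A_+^{-n}\|$ and $\sum_n\|A_-^n\|$ converge. So the limit
$\hat{\mathbf h}=\lim_nA_+^{-n}\mathbf h_+\circ g^n$ exists and satisfies
$\hat{\mathbf h}\circ g=A_+\hat{\mathbf h}$. Moreover, there is a constant $C$
such that, for all $z\in Y(\Qb)$,
$$\|\hat{\mathbf h}(z)-\mathbf h_+(z)\|\leq C,\qquad
\limsup_{n\to\infty}\|\mathbf h_-(g^n(z))\|\leq C.$$

All eigenvalues of $A_+$ have modulus $\delta$, so
$\liminf_n\delta^{-n}\|A_+^nv\|>0$ for each $v\neq0$. Therefore
$\hat{\mathbf h}(z)=0$ for $z\in S_g$. It follows that there is a constant $C'$,
independent of $z\in S_g$, such that $h_L(g^n(z))\leq C'$ for all sufficiently
large $n$.

Fix $m$. Write $L$ as the sum of an ample and an effective $\mathbb R$-divisor.
By the Northcott theorem, the points of degree at most $m$ with $h_L\leq C'$ lie
in a proper closed subset $B$. Set $B_\infty=\bigcap_{n\geq0}g^{-n}(B)$. The
closed sets $g^n(B_\infty)$ decrease, so they stabilize. Since $g$ is bijective,
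$g(B_\infty)=B_\infty$. Every $z\in S_g$ of degree at most $m$ has an iterate in
$B_\infty$, and hence lies in $B_\infty$.
\end{proof}

\begin{lem}\label{lem_lift}
If $(Y,g)$ is a factor of $(X,f)$ with $\delta_g=\delta_f$, and $g$ has property
{\rm (N)}, then so does $f$.
\end{lem}

\begin{proof}
The domain $U$ of $\pi\colon X\dashrightarrow Y$ is invariant, because $f$ and
$g$ are automorphisms. On $U$ we have $h_Y\circ\pi=O(h_X)$, so
$\pi(S_f\cap U)\subset S_g$. Also, $\pi$ sends sets of bounded degree to sets of
bounded degree. If $B\subset Y$ is the closed set given by (N), then
$(X\setminus U)\cup\pi^{-1}(B)$ has the required property.
\end{proof}

\section{Ruled divisors}\label{sec5}

In this section and the next, $f$ is an automorphism of a smooth projective
variety $X$ with $\delta=\delta_f>1$, and $D$ is a nef eigenclass.

\begin{thm}\label{thm_ruled}
Assume that $X$ contains a $D$-ruled divisor. Then $(X,f)$ has a factor $(Y,g)$
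with $\delta_g=\delta$, each of whose multipliers is equal to $\delta$ or less
than $1$. Consequently $f$ has property {\rm (N)}.
\end{thm}

Let $E,W,Z,\iota,\psi$ be as in Definition \ref{defn_ruled}. Let $\ell$ be the
push-forward to $X$ of a curve in a fibre of $\psi$. Then $(D\cdot\ell)>0$. For
$w\in N^1(X)_{\mathbb C}$, we have $(w\cdot\ell)=0$ if and only if
$\iota^*w\in\psi^*N^1(Z)_{\mathbb C}$.

The number $\delta$ is an algebraic unit greater than $1$. So there is a field
automorphism $\sigma$ of $\mathbb C$ with $|\sigma(\delta)|<1$. Letting $\sigma$
act on coefficients, set $D'=\sigma(D)$ and $\delta'=\sigma(\delta)$. Then
\begin{equation}\label{eq_conj}
f^*D'=\delta'D',\qquad|\delta'|<1,\qquad(D'\cdot\ell)\neq0.
\end{equation}

\begin{lem}\label{lem_wander}
The numerical classes of the divisors $f^n(E)$, $n\in\mathbb Z$, are distinct.
\end{lem}

\begin{proof}
The nonzero polynomial $x\mapsto(x^{d-1}\cdot E)$ on $N^1(X)$ vanishes on the
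hyperplane $\ell^\perp$. Suppose that $f^N$ fixes the class of $E$, with $N>0$.
Then $f^N$ preserves this polynomial, and so permutes the finitely many
hyperplanes on which it vanishes. Hence some iterate of $f$ fixes the line
$\mathbb R\ell$. It acts on this rational line by $\pm1$, because it is an
automorphism of a lattice. This contradicts
$(D\cdot f^n_*\ell)=\delta^n(D\cdot\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ruled}]
Let $q$ be the number of multipliers of $f$ less than $1$, so that
$1\leq q<d$. Apply Lemma \ref{lem_flag} to $f^{-1}$, and write
$\Omega_i=u_1\cdots u_i$. Then $\Omega_0,\dots,\Omega_q$ is a flag for $f$ whose
ratios are less than $1$. Let $a$ be maximal with $D^a\neq0$, and set
$$\Omega=\Omega_q,\qquad\Pi=\Omega D^a.$$
The powers of $D$ form a flag whose ratios all equal $\delta$. So $\Pi\neq0$ by
Lemma \ref{lem_product}.

\begin{step}
We find $w\in N^1(X)_{\mathbb C}$ and integers $j,m\geq0$ with $j+m\leq q$ such
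that
\begin{equation}\label{eq_w}
\begin{gathered}
(u_1\cdot\ell)=\dots=(u_j\cdot\ell)=0,\qquad(w\cdot\ell)\neq0,\\
\Omega_jw^m=\Omega_{j+m},\qquad\Omega_jw^{m+1}=0.
\end{gathered}
\end{equation}

Suppose first that $(u_i\cdot\ell)\neq0$ for some $i\leq q$. Let $j+1$ be the
least such index, put $w=u_{j+1}$, and let $m$ be maximal with
$\Omega_jw^m\neq0$. By Lemma \ref{lem_flag}, we have
$u_{j+1}=\dots=u_{j+m}$, and the corresponding ratios are equal. They are less
than $1$, so $j+m\leq q$.

Otherwise take $j=q$, $m=0$ and $w=D'$. The map $(f^{-1})^*$ multiplies
$\Omega_qD'$ by $\lambda_q(f^{-1})/\delta'$. By \eqref{eq_conj} and the
definition of $q$,
$$\lambda_q(f^{-1})/|\delta'|>\lambda_q(f^{-1})\geq\lambda_{q+1}(f^{-1}).$$
The last number is the spectral radius on $N^{q+1}(X)$. Hence $\Omega_qD'=0$.
\end{step}

\begin{step}
We show that $\Pi\cdot E=0$. It suffices to show that $\Pi'\cdot E=0$, where
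$\Pi'=\Omega_{j+m}D^a$. Put $r=d-1-(j+m+a)$. We may assume $r\geq0$.

Choose $c\neq0$ such that $G=w-cD$ satisfies $(G\cdot\ell)=0$. By \eqref{eq_w}
and $D^{a+1}=0$, only one term survives in the binomial expansion:
$$u_1\cdots u_j\,G^{m+a}=\binom{m+a}{a}(-c)^a\,\Pi'.$$
On $W$, every factor on the left comes from $Z$. Choose an ample class $B$ on
$Z$ such that $H_W=\iota^*D+\psi^*B$ is ample. Since $\Pi'D=0$ and
$\dim Z<\dim W$, we obtain
$$(\iota^*\Pi'\cdot H_W^r)=(\iota^*\Pi'\cdot\psi^*B^r)=0.$$
The class $\Pi'$ is positive, and $H_W-\varepsilon\iota^*H$ is ample for small
$\varepsilon>0$. So $(\Pi'\cdot E\cdot H^r)=0$. As $\Pi'\cdot E$ is
pseudo-effective, it vanishes.
\end{step}

\begin{step}
Let $\mathcal N$ be the set of prime divisors $P$ with $\Pi\cdot P=0$. It is
invariant because $\Pi$ is an eigenvector, and saturated because $\Pi$ is
positive. It contains $E$, which is not periodic by Lemma \ref{lem_wander}.

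Take $\widetilde X,\beta,\pi,Y,g,H_Y$ as in Lemma \ref{lem_factor}, and put
$M=\pi^*H_Y$. We use the same letters for classes on $X$ and their pullbacks to
$\widetilde X$, and for $f$ and its lift. By Lemma \ref{lem_factor} (i), the
positive class $\Pi M$ has degree zero with respect to the nef and big class
$\beta^*H$. Hence $\Pi M=0$.

Let $p$ be maximal with $\Omega M^p\neq0$. Lemma \ref{lem_exchange} gives
$\Omega M^pD^{a-p}\approx c\,\Pi$ for some $c>0$. Applying $f^{n*}$, we get
$$\Omega D^{a-p}\cdot\pi^*(g^{n*}H_Y^p)\approx c\,\delta^{np}\,\Pi.$$
Taking degrees shows that $\lambda_p(g)\geq\delta^p$. All multipliers of $g$ are
at most $\delta_g\leq\delta$. So the first $p$ of them equal $\delta$.
\end{step}

\begin{step}
Let $p'$ be the number of multipliers of $g$ which are at least $1$. Since the
product of all multipliers is $1$, we have $p'\geq1$. By Lemma \ref{lem_flag},
there is a flag $\Theta_0,\dots,\Theta_{p'}$ for $g$ whose ratios are at least
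$1$. Its pullback is a flag on $\widetilde X$, so Lemma \ref{lem_product} gives
$\Omega\cdot\pi^*\Theta_{p'}\neq0$.

If $\Omega M^{p'}$ were zero, then $\Omega$ would annihilate the pullback of
every product of $p'$ nef classes on $Y$, since each of them is dominated by a
multiple of $H_Y$. By multilinearity it would annihilate $\pi^*\Theta_{p'}$.
Thus $p'\leq p$.

By Step 3, every multiplier of $g$ which is at least $1$ equals $\delta$. In
particular $\delta_g=\delta$. Property (N) now follows from Theorem
\ref{thm_height} and Lemma \ref{lem_lift}.
\end{step}
\end{proof}

We next apply this to Mori contractions.

\begin{lem}\label{lem_mori}
Let $\phi\colon X\to X'$ be the contraction of a $K_X$-negative extremal ray on
which $D$ is positive. Then either $X$ contains a $D$-ruled divisor, or $\phi$
has a fibre of dimension at least $2$. In the second case $D^2\neq0$.
\end{lem}

\begin{proof}
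The class $D$ is $\phi$-ample, and $N^1(X)=\mathbb RD\oplus\phi^*N^1(X')$. So any
prime divisor $E$ with $\dim\phi(E)<\dim E$ is $D$-ruled. Note that $X'$ is not a
point, because $\delta>1$ forces $\rho(X)\geq2$. Such a divisor therefore exists
unless $\phi$ is small. For a contraction of fibre type, take a component of the
preimage of an ample divisor.

The Ionescu--Wi\'sniewski inequality \cite[Theorem 1.1]{Wis91} implies that the
dimension of the exceptional locus and that of any non-trivial fibre have sum at
least $d$. So a small contraction has a fibre of dimension at least $2$. The last
assertion holds because $D$ is ample on fibres.
\end{proof}

\begin{cor}\label{cor_four}
Let $\dim X=4$, and let $D_-$ be a nef eigenclass of $f^{-1}$. If $D$ and $D_-$
are both positive on a $K_X$-negative extremal ray, then $f$ has property
{\rm (N)}.
\end{cor}

\begin{proof}
By Lemma \ref{lem_mori} and Theorem \ref{thm_ruled}, we may assume that the
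contraction has a fibre of dimension at least $2$. Then $D^2\neq0$ and
$D_-^2\neq0$. So $\lambda_2(f)\geq\delta^2$ and
$\lambda_2(f^{-1})\geq\delta_{f^{-1}}^2$. The multipliers of $f$ are therefore
$\delta,\delta,\delta_{f^{-1}}^{-1},\delta_{f^{-1}}^{-1}$, and Theorem
\ref{thm_height} applies to $f$ itself.
\end{proof}

\section{Eigenclasses of square zero}\label{sec6}

When $D^2=0$, the factor can be chosen to be a surface.

\begin{thm}\label{thm_surface}
Assume that $D^2=0$ and that $X$ contains a $D$-ruled divisor. Then $(X,f)$ has a
factor $(Y,g)$ with $\dim Y=2$ and $\delta_g=\delta$.
\end{thm}

\begin{proof}
We may assume $d\geq3$. Keep the notation of Section \ref{sec5}, scale $D$ so
that $(D\cdot\ell)=1$, and put $E_n=f^n(E)$. Then $(D'\cdot\ell)=1$ and $D'^2=0$.
So $G=D'-D$ satisfies
$$(G\cdot\ell)=0,\qquad 2DG=-G^2.$$
Since $N^1(X)=\mathbb RD\oplus\ell^\perp$ and $D^2=0$, the product of $G$ with
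any $d-2$ divisor classes is a combination of products of $d-1$ classes
orthogonal to $\ell$. Such products vanish on $E$. Thus $DE\approx D'E$.
Applying $f^n_*$ gives
$$D'E_n\approx(\delta'/\delta)^nDE_n.$$
For $m\neq n$, compute $D'E_nE_m$ in two ways. As $|\delta'/\delta|<1$, we obtain
\begin{equation}\label{eq_zero}
DE_nE_m\approx0.
\end{equation}
By the Cayley--Hamilton theorem, the class of $E_n$ is a combination of the
classes of the $E_m$ with $m>n$. So \eqref{eq_zero} also holds for $m=n$.

For each prime divisor $P$, we now have $(DE_nP\cdot H^{d-3})\geq0$, with
equality if and only if $DE_nP\approx0$. Hence
$$\mathcal N=\{P\mid DE_nP\approx0\text{ for all }n\}$$
is invariant and saturated, and it contains $E$. Apply Lemma \ref{lem_factor},
and put $M=\pi^*H_Y$ and $P=\beta_*M$.

The form $Q(x,y)=(D\cdot x\cdot y\cdot H^{d-3})$ has at most one positive
eigenvalue. We have $Q(E,E)=Q(E,P)=0$ and $Q(E,H)>0$. It follows that
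$Q(P,P)\leq0$. Two general members of $|M|$ push forward to divisors without
common components, so $P^2-\beta_*(M^2)$ is effective. Therefore
$(DM^2\cdot\beta^*H^{d-3})=0$, that is, $DM^2=0$. Lemma \ref{lem_drop} gives
$M^3=0$, so $\dim Y\leq2$.

Suppose that $Y$ is a curve. All but finitely many fibres of $\pi$ are integral.
By Lemma \ref{lem_factor} (ii), all but finitely many $E_n$ are then
push-forwards of whole fibres. They are numerically equivalent, contrary to Lemma
\ref{lem_wander}. So $Y$ is a surface.

Lemma \ref{lem_drop} gives $DM\neq0$. Lemma \ref{lem_hodge} with $\Xi=M$ then
gives $DM\approx cM^2$ with $c>0$. The class $M^2$ is fixed by $f^*$, so
$$D\cdot f^{-n*}M\approx c\,\delta^nM^2.$$
Hence $\delta_{g^{-1}}\geq\delta$. On a surface $\delta_{g^{-1}}=\delta_g$, so
$\delta_g=\delta$.
\end{proof}

\begin{thm}\label{thm_simple}
Assume that $\lambda_2(f)<\lambda_1(f)^2$ and that $D$ is positive on some
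$K_X$-negative extremal ray. Then $(X,f)$ has a surface factor $(Y,g)$ with
$\delta_g=\delta$. Moreover, $l_f=0$ and $f$ has property {\rm (N)}. In
particular, Conjecture \ref{conj_shi} holds for $f$.
\end{thm}

\begin{proof}
Since $\delta^2$ exceeds the spectral radius on $N^2(X)$, we have $D^2=0$. Lemma
\ref{lem_mori} gives a $D$-ruled divisor, so Theorems \ref{thm_surface} and
\ref{thm_ruled} apply. It remains to show that $l_f=0$.

By Truong \cite{Tru14}, the inequality $\lambda_2<\lambda_1^2$ implies that
$\delta$ is a simple eigenvalue of $f^*$ on $N^1(X)$, and that all other
eigenvalues have smaller modulus. So the transpose $A$ of $f^*$ satisfies
$\|A^n\|=O(\delta^n)$. Let $\mathbf h$ be the vector of heights of divisors
forming a basis of $N^1(X)$. A numerically trivial divisor has height
$O(\sqrt{h_X})$, so
$$\mathbf h\circ f=A\mathbf h+O(\sqrt{h_X}).$$
For each $x$ we have $h_X(f^n(x))=O(n^{l_f}\delta^n)$. Hence
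$\sum_n\delta^{-n}\sqrt{h_X(f^n(x))}$ converges. Iterating the displayed relation
gives $\mathbf h(f^n(x))=O(\delta^n)$, and so $l_f=0$.
\end{proof}

This completes the proof of Theorem \ref{thm_main}.

\section{Applications}\label{sec7}

The first application is geometric. Recall that $f$ is \emph{primitive} if it
preserves no rational fibration whose base has dimension strictly between $0$
and $\dim X$.

\begin{thm}
Let $f$ be a primitive automorphism of a smooth projective variety $X$ with
$\delta_f>1$, and let $D$ be a nef eigenclass.
\begin{itemize}
\item[(i)] If $f$ has a multiplier in $[1,\delta_f)$, then $X$ contains no
$D$-ruled divisor.
\item[(ii)] If $\dim X\geq3$ and $\lambda_2(f)<\lambda_1(f)^2$, then $D$ vanishes
on every $K_X$-negative extremal ray.
\end{itemize}
\end{thm}

\begin{proof}
A factor of $(X,f)$ given by Lemma \ref{lem_factor} is birational to $X$, and so
has the same dimension and multipliers. Apply Theorems \ref{thm_ruled} and
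\ref{thm_simple}.
\end{proof}

The second concerns the intersection of two orbits. Shibata
\cite[Section 8]{Shi19} proved the conclusion below for \'etale endomorphisms
$f_1,f_2$ with $\delta_{f_1}=\delta_{f_2}>1$ and $l_{f_1}=l_{f_2}$, provided that
their lower ample canonical heights are positive at points with dense orbit.

\begin{thm}
Let $f_1,f_2$ be automorphisms of a smooth projective variety $X$, each
satisfying the assumptions of Theorem \ref{thm_simple}, with
$\delta_{f_1}=\delta_{f_2}$. For $i=1,2$, let $x_i\in X(\Qb)$ have Zariski dense
$f_i$-orbit. Then
$$\{(n_1,n_2)\in\mathbb Z_{\geq0}^2\mid f_1^{n_1}(x_1)=f_2^{n_2}(x_2)\}$$
is a finite union of sets $\{(kn+r,kn+s)\mid n\geq0\}$ with
$k,r,s\in\mathbb Z_{\geq0}$.
\end{thm}

\begin{proof}
By Theorem \ref{thm_simple}, $l_{f_1}=l_{f_2}=0$ and Conjecture \ref{conj_shi}
holds for both maps. A point with dense orbit lies in no proper invariant closed
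subset, so its lower ample canonical height is positive. Thus Shibata's theorem
applies.
\end{proof}

\end{document}
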